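\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\wt}{wt}
\title{Beyond the Generalized Packing--Covering Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The generalized packing--covering conjecture, recently proved with computer assistance by Alfarano, Marino, Neri, and Trombetti, states that $d_t(C)\le2R_t(C)+2$ for every linear code. We improve both constants. First, we prove without a computer that $d_t(C)\le2R_t(C)+1$ at every order over every finite field. Second, for $t\ge2$ the factor two can be replaced by $15/8$, at the cost of an additive term $O(t+\log R_t(C))$. For large $t$ it can be replaced by $1.3$. Finally, $d_t(C)\le2R_t(C)$ whenever $t\ge2$ and $R_t(C)$ exceeds an absolute constant. The first and third inequalities are attained. The new tools are a Hamming bound for generalized weights whose list factor grows linearly with the order, and an iterated auxiliary-code argument.
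\end{abstract}
\maketitle

\section{Introduction}

A code with minimum distance $d$ and covering radius $R$ satisfies $d\le2R+1$. Both parameters belong to hierarchies: the generalized Hamming weights of Wei~\cite{Wei}, and the generalized covering radii of Elimelech, Firer, and Schwartz~\cite{EFS}. We study how far the first hierarchy can exceed the second.

Let $C$ be an $[n,k]_q$ linear code and let $1\le t\le\min\{k,n-k\}$. The weight $d_t(C)$ is the minimum support size of a subcode of dimension $t$. The radius $R_t(C)$ is the smallest $r$ such that each $t\times n$ matrix differs in at most $r$ columns from a matrix whose rows lie in $C$. It was conjectured in~\cite{EFS} that the packing radius $\delta_t(C)=\lfloor(d_t(C)-1)/2\rfloor$ is at most $R_t(C)$, that is,
\begin{equation}\label{eq:conj}
d_t(C)\le2R_t(C)+2.
\end{equation}

Yu and Schwartz~\cite{YS} established~\eqref{eq:conj} in several ranges, including order two and rate at most $3/5$. Essayag and Zabokritskiy~\cite{EZ} introduced auxiliary codes and reached redundancy fourteen. Alfarano, Marino, Neri, and Trombetti~\cite{AMNT} then proved~\eqref{eq:conj} in full, by reducing it to finitely many parameter tuples and excluding these by computer. To our knowledge this is the best general bound so far. The stronger inequality $d_t(C)\le2R_t(C)+1$ was known when $R_t(C)=t$~\cite[Lemma 6]{YS} and when $q\ge R_t(C)$~\cite[Theorem 1.2]{EZ}.

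\medskip
\noindent\textbf{Our contributions.}
\begin{enumerate}
\item We extend the classical inequality $d\le2R+1$ to all orders and all fields. In particular, we obtain a proof of~\eqref{eq:conj} that can be checked by hand.
\item We show that the factor two is not optimal at any order $t\ge2$.
\item We determine the optimal additive constant for the factor two when $t\ge2$ and the covering radius is large.
\end{enumerate}

The precise statements follow. Every constant implied by $O(\cdot)$ in this paper is absolute, and in particular independent of the field.

\begin{theorem}\label{thm:main}
Every $[n,k]_q$ linear code $C$ satisfies
\[
d_t(C)\le2R_t(C)+1\qquad(1\le t\le\min\{k,n-k\}).
\]
\end{theorem}

Equality holds for perfect codes at order one. It also holds at order two for binary Hamming codes of length at least seven, where $d_2=5$ and $R_2=2$.

\begin{theorem}\label{thm:slope}
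Let $C$ be an $[n,k]_q$ linear code, let $2\le t\le\min\{k,n-k\}$, and write $r=R_t(C)$. Then
\[
d_t(C)\le\tfrac{15}{8}\,r+O(t+\log r)
\quad\text{and}\quad
d_t(C)\le\bigl(\gamma+O(t^{-1/2})\bigr)r+O(t+\log r),
\]
where $\gamma=\max_{x>0}(1+x)(1-\e^{-1/x})=1.2984\ldots$.
\end{theorem}

\begin{theorem}\label{thm:strict}
There is an absolute constant $r_0$ with the following property. If $C$ is an $[n,k]_q$ linear code, $2\le t\le\min\{k,n-k\}$, and $R_t(C)\ge r_0$, then
\[
d_t(C)\le2R_t(C),\qquad\text{that is,}\qquad\delta_t(C)<R_t(C).
\]
\end{theorem}

A $[2t,t]_q$ code with full support has $d_t=2t$ and $R_t=t$. Hence Theorem~\ref{thm:strict} is sharp over every field, and Theorem~\ref{thm:slope} needs an additive term of order $t$. The strict inequality $\delta_t<R_t$ was obtained for long binary BCH codes in~\cite[Proposition 5.1]{EZ}.

Like the earlier papers, we compare the ball-covering bound with upper bounds on the length of a counterexample. Section~\ref{sec:prelim} recalls the background. Sections~\ref{sec:hamming} and~\ref{sec:aux} develop the two new tools. Sections~\ref{sec:main}, \ref{sec:slope}, and~\ref{sec:strict} prove the three theorems in turn, and Section~\ref{sec:conclusion} records what remains open.

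\section{Nullity, puncturing, and established bounds}\label{sec:prelim}

Put $\rho=n-k$ and fix a parity-check matrix $H\in\F_q^{\rho\times n}$. For a set $S$ of coordinates, let $V_S$ be the span of the corresponding columns. The \emph{nullity} $\nu(S)=|S|-\dim V_S$ is the dimension of the subcode supported in $S$. Thus $d_j=d_j(C)$ is the smallest size of a set of nullity at least $j$, with $d_0=0$. Deleting a coordinate lowers the nullity by at most one, so
\begin{equation}\label{eq:trim}
\nu(S)\ge j\quad\Longrightarrow\quad d_j\le\dim V_S+j.
\end{equation}
In particular, $d_j-j$ is nondecreasing in $j$ and is at most $\rho$. The latter is the generalized Singleton bound~\cite{Wei}.

We use puncturing in the following form, which is also found in~\cite[Section 3]{AMNT}.

\begin{lemma}\label{lem:puncture}
Let $0\le j\le k$ and $d_j\le m\le\rho+j$. There is a set $S$ of size $m$ and nullity $j$. Puncturing $C$ on $S$ gives a code $C'$ of length $n-m$, dimension $k-j$, and redundancy $\rho-m+j$, with
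\[
d_{j+i}(C)\le m+d_i(C')\qquad(1\le i\le k-j).
\]
\end{lemma}

\begin{proof}
A smallest set of nullity at least $j$ has nullity exactly $j$. Enlarge it to size $m$ by repeatedly adding a column outside its span. The puncturing map then has a kernel of dimension $j$, so an $i$-dimensional subcode of $C'$ has a preimage of dimension $j+i$.
\end{proof}

The radius $r=R_t(C)$ is the least integer such that each $t$-dimensional subspace of $\F_q^\rho$ lies in the span of $r$ columns of $H$~\cite{EFS}. Hence $t\le r\le\rho$. Throughout we write
\[
g=r-t,\qquad s=\rho-r,\qquad z=n-\frac{r-1}{2},\qquad
V_q(n,w)=\sum_{i=0}^w\binom ni(q-1)^i.
\]
The ball-covering bound~\cite{EFS} states that
\begin{equation}\label{eq:ball}
q^{t\rho}\le V_{q^t}(n,r).
\end{equation}
The right side is at most $\binom nrq^{tr}$, so the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:cover}
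z^r\ge r!\,q^{ts}.
\end{equation}

\section{A Hamming bound for generalized weights}\label{sec:hamming}

If $d_t>(t+1)w$, then no coset contains $t+1$ affinely independent vectors of weight at most $w$. Hence $V_q(n,w)\le q^{t-1}q^\rho$. This is~\cite[Lemma 13]{YS}, and it is the packing estimate used in~\cite{AMNT}; for earlier bounds of Hamming type see~\cite{CLZ}. We replace the factor $q^{t-1}$ by a linear one, equal to $t$ for binary codes. Controlling a list through the supports of the subcodes it spans is a familiar idea in list decoding; see, for example,~\cite{CZ}.

\begin{theorem}\label{thm:hamming}
Let $C$ be an $[n,k]_q$ linear code. Let $1\le t\le k$, $w\ge1$, and $a\ge0$ be integers with $d_t(C)>a+(t+1)w$. Then
\[
V_q(n-a,w)\le\Lambda_t\,q^{\rho-a},
\]
where $\Lambda_1=1$ and $\Lambda_t=t+\min\{q-2,w-1\}$ for $t\ge2$.
\end{theorem}

The proof punctures subcodes of small support. When there are none, the short vectors in a coset are almost affinely independent.

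\begin{proof}
Singleton gives $a<\rho$, so Lemma~\ref{lem:puncture} with $j=0$ reduces the claim to $a=0$. We use induction on $t$. The case $t=1$ is the classical Hamming bound, so let $t\ge2$.

Suppose first that $d_j\le jw$ for some $1\le j<t$. Since $\rho>t(w-1)$, we can puncture a set of size $jw$ and nullity $j$. The resulting code has $d_{t-j}>(t-j+1)w$, so by induction
\[
V_q(n-jw,w)\le\Lambda_{t-j}\,q^{\rho-j(w-1)}.
\]
For $b\ge1$ and $N\ge(b+1)w$ we have
\[
\frac{V_q(N+w,w)}{V_q(N,w)}\le\Bigl(1+\frac1b\Bigr)^w\le q^{w-1}\frac{\Lambda_{b+1}}{\Lambda_b}.
\]
The first inequality holds term by term. For the second, if $q=2$, $w=1$, or $b=1$, then $\Lambda_{b+1}/\Lambda_b\ge1+1/b$. Otherwise use $(3/2)^w\le3^{w-1}$. Applying this with $N=n-(t-b)w$ for $b=t-j,\ldots,t-1$ proves the claim.

Suppose now that $d_j>jw$ for all $1\le j<t$. Let $\mathcal X$ be the set of vectors of weight at most $w$ in a coset. It suffices to show that $|\mathcal X|\le\Lambda_t$. Choose $x_0,\ldots,x_j\in\mathcal X$ forming an affine basis of its affine hull. Then $j\le t-1$, because $d_t>(t+1)w$. For $I\subseteq\{0,\ldots,j\}$ with $|I|\ge2$, let $\Omega_I$ be the union of the supports of the $x_i$ with $i\in I$. The differences of these vectors span a subcode of dimension $|I|-1$, so
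\begin{equation}\label{eq:union}
|\Omega_I|>(|I|-1)w.
\end{equation}

Write any further vector $x\in\mathcal X$ as an affine combination of the basis, and let $I$ index the nonzero coefficients. At each coordinate of $\Omega_I$, at least two of the vectors $x$ and $x_i$ $(i\in I)$ are nonzero. Therefore
\[
2|\Omega_I|\le w+\sum_{i\in I}\wt(x_i)\le(|I|+1)w,
\]
and~\eqref{eq:union} forces $|I|=2$.

Suppose that two different pairs $I,I'$ arise in this way. If they are disjoint, then $|\Omega_{I\cup I'}|\le3w$. If they share an index $i$, then $|\Omega_I|$ and $|\Omega_{I'}|$ are at most $w+\wt(x_i)/2$, so
\[
|\Omega_{I\cup I'}|\le|\Omega_I|+|\Omega_{I'}|-\wt(x_i)\le2w.
\]
Both conclusions contradict~\eqref{eq:union}. Hence all further vectors lie on a single line through two basis vectors.

This line has $q$ points, and its direction is a codeword of some weight $N>w$. Each of the $N$ support coordinates vanishes at exactly one point of the line, while a point of $\mathcal X$ vanishes on at least $N-w$ of them. So the line contains at most $N/(N-w)\le w+1$ points of $\mathcal X$. We conclude that $|\mathcal X|\le t+\min\{q,w+1\}-2=\Lambda_t$.
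\end{proof}

Since $q-1\ge q/2$ and $\Lambda_t\le t\min\{q/2,w\}$, the hypothesis of Theorem~\ref{thm:hamming} implies
\begin{equation}\label{eq:pack}
(n-a-w+1)^w\le t\,w!\,2^w\min\{q/2,w\}\,q^{\rho-a-w}.
\end{equation}

The next consequence has the same power of $q$ as~\eqref{eq:cover}. Let $r>t\ge2$, and write $r=w_1+\cdots+w_t$ with each $w_i\in\{\lfloor r/t\rfloor,\lceil r/t\rceil\}$.

\begin{corollary}\label{cor:product}
With this notation,
\[
(n-r)^r\le t^t\,q^{ts}\prod_{i=1}^tw_i!\cdot
\begin{cases}
2^{r-t}&\text{if }d_t>2r+1,\\
4^r&\text{if }d_t>2r.
\end{cases}
\]
\end{corollary}

\begin{proof}
We have $(t+1)w_i\le(t+1)(r+t-1)/t\le2r$. Apply~\eqref{eq:pack} with $w=w_i$ and with $a=2r+1-(t+1)w_i$ or $a=2r-(t+1)w_i$, respectively. This bounds $(n-2r+tw_i)^{w_i}$ by $t\,w_i!\,q^{s-r+tw_i}$ times $2^{w_i-1}$ or $4^{w_i}$. Now multiply over $i$. The function $v\mapsto v\ln(n-2r+tv)$ is convex, so the product of the left sides is at least $(n-r)^r$.
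\end{proof}

\section{Iterating an auxiliary code}\label{sec:aux}

The criterion of~\cite[Theorem 3.1]{EZ} obtains nullity $t$ from a single cover, and it needs an MDS auxiliary code to give the bound $2r+1$. We allow a cover to supply only part of the nullity, and then move the auxiliary code and repeat. This roughly halves the required minimum distance.

For $r\ge t\ge2$, write
\[
B=\left\lfloor\frac{r+t-1}{2}\right\rfloor=(t-1)w+f,\qquad0\le f<t-1,
\]
and set
\[
\beta_i=iw+\max\{0,\,i-(t-1-f)\}\qquad(0\le i\le t-1).
\]
Then $\beta_0=0$ and $\beta_{t-1}=B$, and the increments $\beta_{i+1}-\beta_i$ are nondecreasing positive integers.

\begin{proposition}\label{prop:aux}
Let $r=R_t(C)$ with $t\ge2$. Suppose that there is a list of $r+1$ vectors in $\F_q^t$ such that, for $0\le i<t$, each $i$-dimensional subspace contains at most $\beta_i$ of them. Then $d_t(C)\le2r+1$.
\end{proposition}

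\begin{proof}
Suppose that $d_t>2r+1$, so $\rho\ge2r+2-t$. Let $j\in\{0,\ldots,t-1\}$ be largest with $d_j\le r+1+\beta_j$. Since $\beta_j-j\le B-t+1\le r-t+1$, Lemma~\ref{lem:puncture} supplies a set $S$ of size $r+1+\beta_j$ and nullity $j$. Let $D$ be the subcode supported in $S$.

Choose disjoint $j$-sets $I_1,\ldots,I_{w+1}\subseteq S$ successively, so that the columns of a generator matrix of $D$ indexed by $I_l$ span all its columns outside $I_1\cup\cdots\cup I_{l-1}$. This is possible because $\dim D=j$ and $|S|\ge(w+1)j$. Let $Z$ consist of $I_1,\ldots,I_w$ and $\beta_j-jw$ elements of $I_{w+1}$. Put $A=S\setminus Z$, so $|A|=r+1$.

A word of $D$ that vanishes on some $I_l$ vanishes on $A$. Hence a subcode of $D$ whose restriction to $A$ has dimension $i'$ has at least $i'$ support coordinates in every $I_l$. At most $t-1-f$ elements of $I_{w+1}$ lie outside $Z$, so such a subcode has at least $\beta_{i'}$ support coordinates in $Z$.

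Let $E$ be the $t\times n$ matrix with the given vectors in the columns $A$ and zeros elsewhere. There is a matrix $X$ with rows in $C$ that differs from $E$ in at most $r$ columns. Its row space $W$ has support size at most $2r+1$, so $\dim W\le t-1$. Let $i=\dim W-\dim(W\cap D)$, and let $i'\le j$ be the dimension of the restriction of $W\cap D$ to $A$.

The columns of $X$ in $A$ span a space of dimension at most $i+i'\le t-1$. Thus $X$ agrees with $E$ in at most $\beta_{i+i'}$ columns of $A$. Also, $X$ has at least $\beta_{i'}$ nonzero columns in $Z$. If $X$ has $m$ nonzero columns outside $S$, it follows that
\[
(r+1-\beta_{i+i'})+\beta_{i'}+m\le r.
\]
In particular $i\ge1$, and the subcode $D+W$ shows that
\[
d_{j+i}\le|S|+m\le r+\beta_j+\beta_{i+i'}-\beta_{i'}.
\]
If $j+i<t$, the right side is at most $r+\beta_{j+i}$ because $i'\le j$. This contradicts the choice of $j$. Hence $j+i\ge t$, and
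\[
d_t-t\le d_{j+i}-j-i\le r+(\beta_j-j)+(\beta_{i+i'}-\beta_{i'}-i)\le r+2(B-t+1)\le2r+1-t,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:small}
Theorem~\ref{thm:main} holds when $t\le4$ and when $r=t$.
\end{corollary}

\begin{proof}
The case $t=1$ is classical. Otherwise we give the list of $N=r+1$ vectors required by Proposition~\ref{prop:aux}. Let $e_1,\ldots,e_t$ be the standard basis. If $r=t$, then $\beta_i=i$, and we take the basis together with its sum. If $t=2$, repeat $e_1,e_2,e_1+e_2$ cyclically and note that $\lceil N/3\rceil\le\lfloor N/2\rfloor=\beta_1$.

If $t=3$, then $\beta_1=\lfloor(N+1)/4\rfloor\ge\lceil N/6\rceil$ and $\beta_2=\lceil N/2\rceil\ge2\beta_1$. Repeat cyclically the six vectors
\[
e_1,\ e_2-e_3;\qquad e_2,\ e_3-e_1;\qquad e_3,\ e_1-e_2.
\]
They represent the edges of $K_4$, grouped into perfect matchings. A plane containing more than two of them corresponds to a triangle, and so contains one vector from each pair. It therefore contains at most $\lceil N/2\rceil$ terms of the list. Any other plane contains at most $2\beta_1$ terms.

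If $t=4$, the bounds $(\beta_1,\beta_2,\beta_3)$ are as follows.
\[
\begin{array}{c|cccc}
N&6,7&8,9&10,11&12,13\\\hline
(\beta_1,\beta_2,\beta_3)&(1,2,4)&(1,3,5)&(2,4,6)&(2,4,7)
\end{array}
\]
As in~\cite[Corollary 3.2]{EZ}, we use vectors with entries in $\{0,1\}$. An affine subspace of dimension $i$ contains at most $2^i$ such vectors. Hence $P_8=\{1\}\times\{0,1\}^3$ obeys the bounds $(1,2,4)$. The set
\[
P_{12}=\{x\in\{0,1\}^4:(x_1,x_2)\ne(0,0)\}
\]
obeys the bounds $(1,3,6)$. For the last entry, a functional involving $x_3$ or $x_4$ vanishes on at most half of $P_{12}$, and any other nonzero functional vanishes on at most four of its points.

For $N=6,7,8$ take a subset of $P_8$, and for $N=9$ add a further point of $P_{12}$. For $N=10,11,12$ take a subset of $P_{12}$, and for $N=13$ repeat one of its points. Increasing $N$ by eight increases the bounds by at least $(1,2,4)$, so appending copies of $P_8$ covers all larger $N$.
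\end{proof}

\section{The classical inequality at every order}\label{sec:main}

We now prove Theorem~\ref{thm:main}. By Corollary~\ref{cor:small}, a counterexample has $t\ge5$, $g\ge1$, and $d_t\ge2r+2$. Fix such a code for the whole section. Singleton gives $s\ge g+2$. Put
\[
Q=q^{s-g}\ge4,\qquad P=q^{ts/r}=Q\,q^{g(r-s)/r},\qquad\Gamma=(r!)^{1/r}.
\]
Since $(1+2/r)^r<\sqrt{2\pi r}$ for $r\ge6$, Stirling's bound and~\eqref{eq:cover} give
\begin{equation}\label{eq:z}
z\ge\Gamma P,\qquad\Gamma>\frac{r+2}{\e},\qquad P\ge2^{t(g+2)/r}\ge2^{5/2}.
\end{equation}

Let $b\in\{1,\ldots,t\}$ be least with $d_{t-b}\le2r-b$. The next lemma gives one bound on the length that is strong for small $b$ and another that is strong for large $b$.

\begin{lemma}\label{lem:two}
We have
\begin{align}
n-2r+2b=z-\tfrac{3r+1}{2}+2b&\le bQ,\label{eq:one}\\
(n-2g)^2&\le4(t-b+1)\,q^tQ&&\text{if }b\le2,\label{eq:two}\\
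(n-2g-1)^2&\le16(t-2)2^{-b}\,q^tQ&&\text{if }b\ge3.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
Puncture a set of size $2r-b$ and nullity $t-b$. The new code has redundancy $s-g$ and $d_b\ge b+2$. Each one-dimensional subspace of its syndrome space therefore contains at most $b$ columns. Hence $n-2r+b\le b(Q-1)$, which is~\eqref{eq:one}.

For $b=1$, inequality~\eqref{eq:two} is~\eqref{eq:pack} with $w=2$ and $a=2g-1$. For $b\ge2$, minimality gives $d_{t-b+1}>2r-b+1$. Apply~\eqref{eq:pack} at order $x=t-b+1$ with $w=2$ and $a=2g+b-3$. With $c=n-2r+t+1$, this gives
\[
(c+x)^2=(n-2g-b+2)^2\le4x\,q^{t+2-b}Q.
\]
The case $b=2$ is~\eqref{eq:two}. If $b\ge3$, then $x\le t-2<c$, and~\eqref{eq:three} follows because $(c+x)^2/x$ decreases on $(0,c]$.
\end{proof}

When $g\le t$, we multiply $t-g$ copies of the linear bound by $g$ copies of the quadratic bound. Since $Q^{t-g}(q^tQ)^g=q^{ts}$, inequality~\eqref{eq:cover} shows that
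\begin{equation}\label{eq:mix}
z\le K_1Q\ \text{ and }\ z^2\le K_2\,q^tQ
\quad\Longrightarrow\quad r!\le K_1^{t-g}K_2^{\,g}.
\end{equation}
The conclusion no longer involves the field, the length, or the redundancy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reach a contradiction in each of four cases.

\smallskip\noindent\emph{Case 1: $g>t$.}
Here $b\le t\le(r-1)/2$, so~\eqref{eq:one} gives $z\le(r+1)(Q+1)/2$. By~\eqref{eq:z}, $2P/\e<Q+1$. If $P\le22$, then
\[
Q=P(P/q^t)^{g/t}\le P^2/32.
\]
But $2P/\e<P^2/32+1$ fails at $P=2$ and at $P=22$, and by convexity it fails between them. Therefore $P>22$. It follows that $z>8(r+1)$ and $n-r=z-(r+1)/2>15z/16$. Corollary~\ref{cor:product} and~\eqref{eq:cover} now give
\[
G(t,r):=\frac{r!}{t^t\,2^{r-t}\prod_iw_i!}<\Bigl(\frac{16}{15}\Bigr)^r.
\]
However, $G(5,11)=2.079>2.04>(16/15)^{11}$. Moreover, for $t\ge5$ and $r>2t$,
\[
\frac{G(t+1,2t+3)}{G(t,2t+1)}>\frac{2t+3}{2\e}>2,
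\qquad
\frac{G(t,r+1)}{G(t,r)}=\frac{r+1}{2(\lfloor r/t\rfloor+1)}\ge\frac{11}{6}.
\]
So $G(t,r)>(16/15)^r$ throughout this case, a contradiction.

\smallskip\noindent\emph{Case 2: $g\le t$ and $b\le2$.}
If $s\le r$, then $Q\le P$, and~\eqref{eq:z} and~\eqref{eq:one} give $(\Gamma-2)2^{5/2}\le(3r-7)/2$. This is false: use $\Gamma>2.99$ for $r=6$, and $\Gamma>(r+2)/\e$ for $r\ge7$. Hence $s>r$, and so $z>2^t(r+1)/\e$.

Put $\lambda=z/(n-2r+2b)$, $\mu=z/(n-2g)$, and $x=\e/2^{t+1}$. Then $1/\lambda\ge1-3x$ and $1/\mu\ge1-x$, and~\eqref{eq:mix} gives
\begin{equation}\label{eq:smallb}
r!\le(\lambda b)^{t-g}\bigl(4\mu^2(t-b+1)\bigr)^g.
\end{equation}
If $t\ge6$, then $\lambda^{t-g}\mu^{2g}\le(1-3tx)^{-1}<2$, and thus $(2t)!\le r!\,(2t)^{t-g}<2(4t)^t$. But $(2t)!/(4t)^t$ exceeds $2.5$ at $t=6$ and increases from there.

If $t=5$, then $\lambda<1.15$ and $\mu^2<1.1$. For $b=2$, the right side of~\eqref{eq:smallb} is less than $2.3^{5-g}\,17.6^g$. This is below $500<6!$ for $g=1$ and below $3800<7!$ for $g=2$, and it grows by a factor less than $8$ at each further step. For $b=1$, the right side is less than $1.15^{5-g}\,22^g$. This is below $270000<9!$ for $g=4$, and it falls by a factor greater than $9$ whenever $g$ drops by one.

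Only $t=g=5$ with $b=1$ remains. Here $\Gamma^2>20.5$, so $z^2\ge\Gamma^2q^5Q>656\,Q$. Since $z<1.15\,Q$, we get $z>570$, and hence $\mu^2<1.02$. Then~\eqref{eq:smallb} gives $10!<20.4^5$, which is false.

\smallskip\noindent\emph{Case 3: $2\le g\le t$ and $b\ge3$.}
We have $t(g+2)\ge4(r-2)$ and
\[
\ln\frac{r+2}{r-3.6}\ge\frac{5.6}{r-0.8}>\frac{8\ln2}{r}.
\]
Thus~\eqref{eq:z} gives $z>(r+2)2^{4-8/r}/\e>5.88(r-3.6)$. Consequently
\[
n-2r+6=z-\frac{3r-11}{2}>0.74\,z>\frac z{\ln4}.
\]
So $z<(b\ln4)Q$ by~\eqref{eq:one}, and $\mu:=z/(n-2g-1)$ is less than $\ln4$. If $g=2$, then $n-5\ge z-2$ and $z>19.9$. We conclude that $\mu^4<1.53$ for $g=2$, and $\mu^4<3.7$ in general.

Apply~\eqref{eq:mix} with $K_1=b\ln4$ and $K_2=16\mu^2(t-2)2^{-b}$. Since $K_2<(t-2)K_1$,
\[
(t+2)!\,(t+3)^{g-2}\le r!\le256\,\mu^4(t-2)^g\,K_1^{t-2}\e^{-K_1}.
\]
Using $x^m\e^{-x}\le(m/\e)^m\le m!/\sqrt{2\pi m}$ with $m=t-2$, we obtain
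\[
\frac{\sqrt{2\pi}\,(t+2)(t+1)t(t-1)}{256\,(t-2)^{3/2}}\Bigl(\frac{t+3}{t-2}\Bigr)^{g-2}\le\mu^4.
\]
The left side increases with $g$. For $g=2$ and $g=3$, its logarithmic derivative in $t$ is at least $\frac4{t+1/2}-\frac{3/2}{t-2}$ and $\frac5{t+1}-\frac{5/2}{t-2}$, respectively, so it is nondecreasing for $t\ge5$. At $t=5$ its values exceed $1.58$ and $4.2$. This contradicts the bounds on $\mu^4$.

\smallskip\noindent\emph{Case 4: $g=1$ and $b\ge3$.}
We first bound $b$ by an auxiliary-code argument. Let $A$ index $t+2$ independent columns of $H$, and split $A$ into three classes of size at most $\lceil(t+2)/3\rceil$. Map $V_A$ linearly onto $\F_q^2$ by sending the columns in these classes to $(1,0)$, $(0,1)$, and $(1,1)$, respectively. The kernel $U$ has dimension $t$, so $U\subseteq V_T$ for a set $T$ of at most $r=t+1$ independent columns. With $J=A\cap T$, we have
\[
\nu(A\cup T)=\dim(V_A\cap V_T)-|J|.
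\]
If $J$ were empty, then $d_t\le2r+1$. So $J$ is nonempty. Since $U+V_J\subseteq V_T$, the set $J$ lies in one class, and $V_T=U+V_J$ is a hyperplane of $V_A$. Thus $A\cup T$ has rank $2r-t$ and nullity at least $t+1-\lceil(t+2)/3\rceil$. By~\eqref{eq:trim},
\[
b\le\lceil(t+2)/3\rceil-1\le r/3.
\]
In particular $r\ge9$.

Suppose that $s\le r$. Inequality~\eqref{eq:one} gives $z\le rQ/3+(5r+3)/6$. Divide by $(r+2)Q$ and use~\eqref{eq:z} to get
\[
\frac{2^{1-s/r}}{\e}<\frac13+\frac{5}{3\cdot2^s}.
\]
For $s\ge6$ the right side is less than $0.36<1/\e$. For $s=4,5$ it is less than $0.44$, while the left side exceeds $0.5$. For $s=3$ it is less than $0.55$, while the left side exceeds $0.58$.

Hence $s>r$, so $2ts/r\ge t+s-1$, that is, $P^2\ge q^tQ$. Since $z\le n-3$, inequalities~\eqref{eq:z} and~\eqref{eq:three} give $\Gamma^2\le2(r-3)$. This contradicts $\e^2\Gamma^2>(r+2)^2\ge20(r-3)$.
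\end{proof}

\section{Lowering the factor two}\label{sec:slope}

To prove Theorem~\ref{thm:slope}, we use the successive puncturing scheme of~\cite{AMNT}. In each round we choose a radius that is a fixed fraction $1/u$ of the remaining redundancy.

For $0<x<1$, let $\varphi(x)=x^{-1}(1-x)^{-(1-x)/x}$. The function $x\varphi(x)$ is decreasing, since its logarithm is $1-\sum_{i\ge1}x^i/(i(i+1))$. The function $x\log_q((q-1)\varphi(x))$ is the $q$-ary entropy, which increases on $(0,1/2]$. The standard entropy estimates (see~\cite[Chapter 10]{MS} for the binomial one) read
\begin{equation}\label{eq:entropy}
\binom Nw\ge\frac{\varphi(w/N)^w}{\sqrt{8w}}\quad(0<w<N),
\qquad
V_m(n,r)\le\bigl((m-1)\varphi(r/n)\bigr)^r\quad\Bigl(\frac rn\le1-\frac1m\Bigr).
\end{equation}
Put $p=\rho/r$. Call a real number $u\ge\max\{p,8/3\}$ \emph{admissible} if $(q-1)\varphi(\rho/(un))\ge q^u$.

\begin{lemma}\label{lem:rounds}
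Let $u$ be admissible, and let $t=j_1+\cdots+j_m$ with positive integers $j_l\le u-1$. Then
\[
d_t\le\rho\left(1-\prod_{l=1}^m\Bigl(1-\frac{j_l+1}{u}\Bigr)\right)+O(t+\log r).
\]
\end{lemma}

\begin{proof}
Let $a$ be the least integer with $(6/5)^a>(10/3)^t\sqrt{8r}$, so that $t\le a=O(t+\log r)$. Define
\[
f_0=\rho,\qquad f_l=\Bigl\lfloor\Bigl(1-\frac{j_l+1}{u}\Bigr)f_{l-1}\Bigr\rfloor,\qquad i_l=j_1+\cdots+j_l.
\]
The total rounding error is at most $m\le t$, so it suffices to show that $d_t\le\rho-f_m+O(a)$. If $f_m\le56a$, this follows from Singleton. Otherwise we prove by induction that
\[
d_{i_l}\le a+\rho-f_l+i_l.
\]
This is trivial for $l=0$. For the step from $l-1$ to $l$, write $f=f_{l-1}$, $i=i_{l-1}$, $j=j_l$, $N=k+f$, and $w=\lceil f/u\rceil\le r$. Puncture a set of size $a+\rho-f+i$ and nullity $i$. The resulting code $C'$ has length $N-a-i$ and redundancy $f-a$. Also
\[
w\le\tfrac38f+1\le\tfrac25(f-a)\le\tfrac25(N-a-i).
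\]

Since $f/N\le\rho/n$, admissibility gives $((q-1)\varphi(f/(uN)))^{f/u}\ge q^f$. By~\eqref{eq:entropy} and the monotonicity of entropy, $\binom Nw(q-1)^w\ge q^f/\sqrt{8r}$. Each of the $a+i$ unit decreases in the length multiplies the binomial coefficient by at least $3/5$. Therefore
\[
V_q(N-a-i,w)\ge\frac{(3/5)^{a+t}q^f}{\sqrt{8r}}>2^{t-a}q^f\ge q^{t}q^{f-a}\ge\Lambda_j\,q^{f-a}.
\]
Theorem~\ref{thm:hamming} now gives
\[
d_j(C')\le(j+1)w\le\lceil(j+1)f/u\rceil+j=f-f_l+j,
\]
and Lemma~\ref{lem:puncture} completes the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
By Singleton, we may assume that $p\ge15/8$ for the first bound. For the second we may assume that $p\ge5/4$, and also that $t$ is large, since the first bound covers bounded $t$. In both situations $r/n\le1/p\le1-q^{-t}$. So~\eqref{eq:ball} and~\eqref{eq:entropy} give $\varphi(r/n)\ge q^{tp}/(q^t-1)$.

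Put $u_0=t(p-1)+1$. For $u\ge p$, the monotonicity of $x\varphi(x)$ yields
\[
(q-1)\varphi\Bigl(\frac\rho{un}\Bigr)\ge\frac up\cdot\frac{q^{u_0}}{1+q^{-1}+\cdots+q^{1-t}}.
\]
Hence a number $u$ with $\max\{p,8/3\}\le u\le u_0$ is admissible whenever
\begin{equation}\label{eq:admissible}
\frac up\,2^{u_0-u}\ge2-2^{1-t}.
\end{equation}

Let $p\ge15/8$. If $t=2$ and $p\le2$, take $u=8/3$. The left side of~\eqref{eq:admissible} increases with $p$ and is at least $\frac{64}{45}2^{1/12}>\frac32$. Lemma~\ref{lem:rounds} with $j_1=j_2=1$ gives the main term $15\rho/16\le15r/8$.

In all other cases $u=u_0$ satisfies~\eqref{eq:admissible}. Put $\eta=tp/u$. A single round gives the main term $\eta r(t+1)/t$, so we may assume that $\eta>15t/(8(t+1))$. Then $\eta>5/4$, and $\eta>4/3$ if $t$ is odd. Two rounds of sizes $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$ give the main term $Fr$, where
\[
F=p-\frac{\eta^2}{p}\Bigl(\bigl(p-\tfrac32\bigr)^2-\epsilon\Bigr).
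\]
Here $\epsilon=0$ for even $t$, and $\epsilon=1/(4t^2)\le1/36$ for odd $t$. In these two cases, the inequality of arithmetic and geometric means gives, respectively,
\[
F\le\frac{75}{16}-\frac{9p}{16}-\frac{225}{64p}\le\frac{15}{8},
\qquad
F\le\frac{16}{3}-\frac{7p}{9}-\frac{320}{81p}<1.83.
\]
This proves the first bound.

Now let $x=p-1\ge1/4$ and let $t$ be large. Then $u=u_0=tx+1\ge2p$ is admissible. Split $t$ into at most $\lceil\sqrt t\rceil$ parts of size at most $\lceil\sqrt t\rceil$. Each ratio $(j_l+1)/u$ is $O(t^{-1/2})$, and their sum is at most $(1+O(t^{-1/2}))/x$. The product in Lemma~\ref{lem:rounds} is therefore at least $\e^{-c/x}$, where $1\le c\le1+O(t^{-1/2})$. The main term is at most
\[
(1+x)(1-\e^{-c/x})\,r\le c(1+x)(1-\e^{-1/x})\,r\le c\gamma r.\qedhere
\]
\end{proof}

\section{Codes of large covering radius}\label{sec:strict}

Theorem~\ref{thm:slope} gives $d_t\le2r$ when $t\ge2$ is bounded and $r$ is large. To prove Theorem~\ref{thm:strict}, it therefore suffices to show that $d_t\le2r$ for all sufficiently large $t$.

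We first treat $r=t$. We use the length bound for minimal codes of Alfarano, Borello, Neri, and Ravagnani~\cite{ABNR}, in its geometric form: \emph{if each hyperplane of $\F_q^{t+1}$ is spanned by its intersection with a set $\mathcal P$ of nonzero vectors, then $|\mathcal P|\ge(q+1)t$.}

\begin{lemma}\label{lem:gapzero}
If $t$ exceeds an absolute constant and $R_t(C)=t$, then $d_t(C)\le2t$.
\end{lemma}

\begin{proof}
Suppose that $d_t>2t$, so $\rho>t$. Fix a subspace $W\le\F_q^\rho$ of dimension $t+1$. Each hyperplane of $W$ is spanned by columns of $H$ and contains fewer than $2t$ columns. By the quoted bound, $W$ contains at least $(q+1)t$ columns.

Put $h=6+\lceil3\log_2t\rceil$. Form the quotient of $W$ by the span of $t+1-h$ independent columns, and list the images of $qt$ other columns. Each hyperplane of the quotient contains fewer than $t+h$ terms of this list. This remains true after we replace any zero terms by nonzero vectors.

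Let $\psi$ be a uniformly random linear functional on the quotient, and let $\chi$ be a nontrivial additive character of $\F_q$. With $x$ running over the list, put
\[
Y=\#\{x:\psi(x)=0\}-t=\frac1q\sum_x\sum_{\alpha\ne0}\chi(\psi(\alpha x)).
\]
Every product of these characters has expectation zero or one. Hence $\E Y=0$, $\E Y^2\ge t(1-1/q)\ge t/2$, and $\E Y^3\ge0$. On the other hand, $Y<h$ unless $\psi=0$. Therefore
\[
\frac{ht}{2}-h^3\le\E\bigl[(Y-h)(Y+h)^2\bigr]\le q^{-h}(2qt)^3\le1,
\]
which fails for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Suppose that there is a sequence of codes, over arbitrary fields, with $d_t>2r$ and $t\to\infty$. By Lemma~\ref{lem:gapzero} we may assume that $g\ge1$. We have $n-r>n/2$ and $\prod_iw_i!\le(2r/t)^r$, so Corollary~\ref{cor:product} and~\eqref{eq:cover} give $t^g\le(16\e)^r$. Thus $g=o(r)$. Put
\[
\sigma=s-g\ge1,\qquad Q=q^\sigma,\qquad y=r-s=t-\sigma,\qquad v=y/r.
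\]
By~\eqref{eq:cover},
\begin{equation}\label{eq:lower1}
n/Q\ge(r/\e)\,q^{gv}.
\end{equation}
Inequality~\eqref{eq:pack} with $w=2$ and $a=2g-2$ gives $(n/Q)^2=O(tq^y)$. If $y\le0$, this contradicts~\eqref{eq:lower1}, because then $2gv\ge y$. Hence $y>0$ and $n/Q\ge r/\e$.

We next bound the length from above. Put $m=2r-t-10$ and $j=\max\{0,\sigma-10\}$. We claim that $d_j\le m+j$. If not, then $j\ge1$, and~\eqref{eq:pack} applies at order $j$ with $w=2$ and
\[
a=m-j-2=2g+y-2\le(1/2+o(1))n.
\]
It gives $n^2=O(tQ^2)$, contrary to $n/Q\ge r/\e$. This proves the claim.

Puncture a set of size $m+j$ and nullity $j$. The new syndrome space has dimension $\sigma+10$, and each of its ten-dimensional subspaces contains fewer than $t-j+10\le y+20$ columns. We average over these subspaces, as in~\cite{EZ,AMNT}. Each column lies in at least a fraction $(1-2^{-10})/Q$ of them. Since $m+j\le2r-y$, we get
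\begin{equation}\label{eq:upper}
n\le2r-y+1.001(y+20)Q.
\end{equation}

If $v\le1/2$ along a subsequence, then $Q\to\infty$ there, and~\eqref{eq:lower1} and~\eqref{eq:upper} give $2^v/\e\le1.001v+o(1)$. But $2^v/\e-1.001v>0.019$ on $[0,1/2]$. So we may assume that $v>1/2$.

In this range we need a stronger covering estimate. Put $\ell=\lceil r/2\rceil$ and $i=\ell-g$. Every $t$-dimensional subspace $U\le\F_q^\rho$ lies in the span of $r$ independent columns. The span of any $\ell$ of these columns meets $U$ in dimension at least $i$. A fixed $\ell$-dimensional space has fewer than $4q^{ig}$ subspaces of dimension $i$, and a uniformly random $U$ contains each of them with probability at most $q^{-i(\rho-t)}$. Taking expectations, we obtain
\[
\binom r\ell\le4q^{-is}\binom n\ell.
\]
Now take $\ell$th roots. By Stirling's formula and the inequality of arithmetic and geometric means,
\[
n-\frac{\ell-1}{2}\ge\Bigl(\frac2\e-o(1)\Bigr)r\,q^{is/\ell}.
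\]
Also $is/\ell\ge\sigma+g(2v-1)$, so $q^{is/\ell}\ge2^{2v-1}Q$. Together with~\eqref{eq:upper}, this gives
\[
\frac{4^v}{\e}\le1.001v+\frac{7/4-v}{Q}+o(1).
\]
Since $4^v/\e\ge v\ln4$ and $v>1/2$, the numbers $Q$ must be bounded. Then $\sigma$ is bounded and $v\to1$. As $Q\ge2$, we arrive at $4/\e\le1.001+3/8$, which is false.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The inequality $d\le2R+1$ holds unchanged at every order. From order two on, its leading constant can be lowered, and its additive constant can be removed for all but finitely many pairs $(t,R_t)$.

Two questions remain. We have not computed $r_0$, and we do not know whether binary Hamming codes at order two are the only examples with $t\ge2$ and $d_t=2R_t+1$. We also do not know the best leading constant at a fixed order. An $[n,t]_q$ code with full support and $n\ge2t$ has $d_t=n$, and averaging gives $R_t\le(1-q^{-t})n$. So the best constant valid over all fields is at least $2^t/(2^t-1)$. At order two it lies between $4/3$ and $15/8$.

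\end{document}
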